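\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\NT}{\mathsf{NT}}
\begin{document}
\baselineskip=15pt
\title{Nontest modules beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 13D07; Secondary 13D02, 13E10, 03D35}
\thanks{{\em Key words and phrases.} test module, vanishing of Tor, resolving subcategory, undecidability}
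\begin{abstract}
We disprove a conjecture of Jorgensen, which predicts that the nontest modules over a local ring are closed under direct sums only in trivial cases and over complete intersections.
We determine exactly when closure holds over local rings with $\m^3=0$ and uncountable residue field.
We also prove that over one of the counterexamples, a $\CC$-algebra of dimension nine, no algorithm decides whether a given module is a test module.
\end{abstract}
\maketitle

\section{Introduction}

In what follows rings are commutative and Noetherian, modules are finitely generated, and $(R,\m,k)$ is a local ring.
Our subject is the following notion of Celikbas, Dao and Takahashi \cite{CDT}.

\begin{dfn}
A \emph{partner} of an $R$-module $M$ is an $R$-module $N$ of infinite projective dimension such that $\Tor^R_{\gg0}(M,N)=0$.
We say that $M$ is a \emph{test module} if it has no partner.
The remaining modules form the category $\NT(R)$ of \emph{nontest modules}.
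\end{dfn}

Over complete intersections these modules are well understood, thanks to the support varieties of Avramov and Buchweitz \cite{AB}.
A module is a test module exactly when it has maximal complexity, and in the singular case $\NT(R)$ is a \emph{resolving} subcategory: it contains the free modules and is closed under direct summands, extensions and syzygies \cite[1.4]{CDT}.
Over other rings a direct sum of two nontest modules can be a test module \cite[4.1, 4.2]{CDT}.
Closure under direct sums is the only obstruction to $\NT(R)$ being resolving \cite[4.4]{CDT}, and it was expected to single out the complete intersections.

\begin{conj}[Jorgensen {\cite[4.5]{CDT}}]\label{conj}
Suppose that some $R$-module of infinite projective dimension is a nontest module.
If $\NT(R)$ is closed under direct sums, then $R$ is a complete intersection of codimension at least two.
\end{conj}

Later work has dealt with test modules of finite homological dimension.
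Celikbas and Sather-Wagstaff \cite{CS} treated Gorenstein dimension, and Tavanfar \cite{Ta}, after a partial result of Majadas \cite{Ma}, answered the question of \cite{CDT} on complete intersection dimension.
To our knowledge Conjecture \ref{conj} has remained open.
The difficulty is that it involves all pairs of Tor-independent modules at once, over rings that have no support varieties.

Our first theorem describes the structure of $\NT(R)$ when $\m^3=0$.
We write $\beta_i(M)$ for the Betti numbers of $M$, and $\curv M=\limsup_i\beta_i(M)^{1/i}$ for its curvature.

\begin{thm}\label{A}
Assume that $\m^3=0$, that $k$ is uncountable, and that some nonfree $R$-module is a nontest module.
Put $e=\dim_k\m/\m^2$ and $r=\dim_k\m^2$.
Then $1+et+rt^2=(1+at)(1+bt)$ for positive integers $a,b$, and the following hold.
\begin{enumerate}[\rm(1)]
\item
For $c\in\{a,b\}$, the free modules together with the nontest modules of curvature $c$ form a resolving subcategory $\NT_c(R)$.
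One has $\NT(R)=\NT_a(R)\cup\NT_b(R)$.
\item
$\NT(R)$ is closed under direct sums if and only if $a=b$.
\item
$R$ is a complete intersection if and only if $a=b=1$.
\end{enumerate}
\end{thm}

Thus closure under direct sums detects a double root of the Hilbert series, whatever that root is.
This disproves the conjecture.

\begin{thm}\label{B}
Let $k$ be an uncountable field and $n\ge2$.
The Artinian ring
$$
R_n=k[x_1,\dots,x_n,y_1,\dots,y_n]\big/\big((x_1,\dots,x_n)^2+(y_1,\dots,y_n)^2\big)
$$
is a counterexample to Conjecture \ref{conj}.
So is the four-dimensional Cohen--Macaulay normal domain
$$
S_n=k[[\,s^it^{n+1-i},\ u^iv^{n+1-i}\mid 0\le i\le n+1\,]].
$$
\end{thm}

Since the nontest modules over these rings form a resolving subcategory, one may hope to classify them as over a complete intersection, where the dimension of a support variety can be computed \cite{AG}.
Our last theorem shows that no effective classification exists.

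\begin{thm}\label{C}
Let $k=\CC$ and $R=R_2$, an algebra of dimension $9$.
There is an $R$-module $N$ of length $3$ for which the following holds.
Given an $R$-module $M$ of length $54$, specified by integer matrices for the actions of the four variables, no algorithm decides either of the following:
\begin{enumerate}[\rm(1)]
\item
whether $M$ is a test module;
\item
whether $\Tor^R_{\gg0}(M,N)=0$.
\end{enumerate}
\end{thm}

Several earlier results lie behind these theorems.
The numerical restrictions on Tor-independent modules when $\m^3=0$, including the factorization in Theorem \ref{A}, are due to Huneke, \c Sega and Vraciu \cite{HSV}, who build on Lescot \cite{Le}.
What we add is that two partners can be joined by a line of modules, almost all of which serve as a common partner.
Roos \cite{Ro} found modules with irrational Poincar\'e series over $R_2$ and related them to Hochschild homology, and our use of the bar resolution follows his idea.
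Anick \cite{An} obtained undecidability results for Hilbert series of graded algebras, with the algebra as input.
In Theorem \ref{C} both the ring and the length of the module are fixed.

Our counterexamples are not Gorenstein, and they need a large residue field.
We do not settle Conjecture \ref{conj} for Gorenstein rings or for finite residue fields.

Section 2 collects the numerical facts that we need.
Section 3 constructs common partners and proves Theorems \ref{A} and \ref{B}.
Section 4 characterizes the test modules in a family of $R_2$-modules (Theorem \ref{words}) and deduces Theorem \ref{C}.

\section{Basic properties of Tor-independent modules}

In this section $\m^3=0$, and we put $E=\m/\m^2$, $e=\dim_kE$ and $r=\dim_k\m^2$.
As $R$ is Artinian, a module has finite projective dimension only if it is free.
Syzygies $\Omega^iM$ are taken in a minimal free resolution, and $\ell$ denotes length.

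A nonzero module $N$ is called \emph{short} if $\m^2N=0$.
Its \emph{slope} is
$$
\gamma(N)=\ell(\m N)/\ell(N/\m N).
$$
If $N$ is not free, then $\Omega^iN$ is short and not free for every $i\ge1$.
Hence every nontest module has a short partner.

\begin{lem}\label{delta}
Let $F$ be a minimal free resolution of a module $M$.
Let $N_1\subseteq N$ be modules with $\m N\subseteq N_1$ and $\m N_1=0$, and put $N_0=N/N_1$.
The differential of $F\otimes_RN$ induces $k$-linear maps
$$
\delta_i\colon F_i\otimes_RN_0\to F_{i-1}\otimes_RN_1,
$$
and for all $i\ge0$ there are exact sequences
$$
0\to\coker\delta_{i+1}\to\Tor_i^R(M,N)\to\ker\delta_i\to0.
$$
In particular, $\Tor^R_{\gg0}(M,N)=0$ if and only if $\delta_i$ is bijective for all $i\gg0$.
\end{lem}

\begin{proof}
In the exact sequence of complexes $0\to F\otimes N_1\to F\otimes N\to F\otimes N_0\to0$ the outer terms have zero differentials.
The maps $\delta_i$ are the connecting maps of its homology sequence.
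\end{proof}

The next proposition is a form of \cite[2.5]{HSV}.
We include a proof of the version that we use.

\begin{prop}\label{numerics}
Let $M,N$ be nonfree modules with $\Tor^R_{\gg0}(M,N)=0$, and assume that $N$ is short.
Put $a=\curv N$ and $b=\curv M$.
\begin{enumerate}[\rm(i)]
\item
One has $b=\gamma(N)$.
This number is a positive integer, and $\beta_{i+1}(M)=b\,\beta_i(M)$ for all $i\gg0$.
\item
The number $a$ is a positive integer, $a+b=e$, $ab=r$, and $\soc R=\m^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a minimal free resolution of $M$.
Write $\beta_i=\beta_i(M)>0$ and $M_i=\Omega^iM$.

(i) Lemma \ref{delta} with $N_1=\m N$ gives $\beta_{i+1}\,\ell(N/\m N)=\beta_i\,\ell(\m N)$ for $i\gg0$.
So the positive integers $\beta_i$ eventually form a geometric progression with ratio $\gamma(N)$.
The ratio of such a progression is a positive integer, and it equals $\curv M$.

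(ii) Let $i\ge1$.
The module $M_i$ is short and not free, and $\Tor^R_{\gg0}(N,M_i)=0$.
By (i), $a=\gamma(M_i)$ is a positive integer.
Thus
$$
\ell(\m M_i)=a\beta_i\quad\text{and}\quad\ell(M_i)=(1+a)\beta_i.
$$
Since $M_i\subseteq\m F_{i-1}$ is killed by $\soc R$, we have $(\soc R)F_i\subseteq M_{i+1}$.
An element of $(\soc R)F_i$ outside $\m M_{i+1}$ would generate a direct summand of $M_{i+1}$ isomorphic to $k$.
That would give $\Tor^R_{\gg0}(k,N)=0$, which is false.
Therefore
$$
\m^2F_i\subseteq(\soc R)F_i\subseteq\m M_{i+1}\subseteq\m^2F_i,
$$
and equality holds throughout.
This gives $\soc R=\m^2$ and $a\beta_{i+1}=r\beta_i$.
Taking $i\gg0$ we get $ab=r$.

Finally, the exact sequence $0\to M_{i+1}\to F_i\to M_i\to0$ yields
$$
(1+a)(\beta_i+\beta_{i+1})=(1+e+r)\beta_i.
$$
For $i\gg0$ this reads $(1+a)(1+b)=1+e+r$, whence $a+b=e$.
\end{proof}

\section{The category of nontest modules}

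We begin with the construction of common partners.
It rests on the observation that, once the slope and the number of generators are fixed, short modules are parametrized by an open subset of a vector space.

\begin{prop}\label{common}
Assume that $\m^3=0\ne\m^2$ and that $k$ is uncountable.
If $M$ and $M'$ have short partners of the same slope $c$, then $M\oplus M'$ has a short partner of slope $c$.
\end{prop}

\begin{proof}
Let $N$ and $N'$ be such partners of $M$ and $M'$, respectively.
Replacing each by a direct sum of copies of itself, we may assume that both are minimally generated by $p$ elements.
Then $\ell(\m N)=\ell(\m N')=cp$.

Put $L=(R/\m^2)^p$, so that $\m L=E\otimes_kk^p$.
A surjective $k$-linear map $\varphi\colon E\otimes_kk^p\to k^{cp}$ defines a module
$$
N_\varphi=L/\ker\varphi,\qquad\text{with}\quad N_\varphi/\m N_\varphi=k^p\quad\text{and}\quad\m N_\varphi\cong k^{cp}.
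$$
It is short of slope $c$, and it is not free because $\m^2\ne0$.
Choosing generators, we may write $N\cong N_\varphi$ and $N'\cong N_{\varphi'}$.
For $s\in k$ put
$$
\varphi_s=(1-s)\varphi+s\varphi'.
$$
Some maximal minor of $\varphi_s$ is a polynomial in $s$ that is nonzero at $s=0$.
Hence $\varphi_s$ is surjective for all but finitely many $s$.

Let $F$ be a minimal free resolution of $M$, and put $\overline F_i=F_i/\m F_i$.
Its differential induces maps $\overline\partial_i\colon\overline F_i\to\overline F_{i-1}\otimes_kE$.
Consider the composite
$$
\delta_i(s)\colon\overline F_i\otimes k^p\xrightarrow{\ \overline\partial_i\otimes1\ }\overline F_{i-1}\otimes E\otimes k^p\xrightarrow{\ 1\otimes\varphi_s\ }\overline F_{i-1}\otimes k^{cp}.
$$
When $\varphi_s$ is surjective, this is the map of Lemma \ref{delta} for the pair $(M,N_{\varphi_s})$.
Thus $\delta_i(0)$ is bijective for all $i\gg0$.
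For these $i$ the matrix $\delta_i(s)$ is square, and $\det\delta_i(s)$ is a nonzero polynomial in $s$.
In the same way, the maps $\delta'_i(s)$ formed from a minimal resolution of $M'$ are bijective at $s=1$ for all $i\gg0$.
So $\det\delta_i'(s)$ is a nonzero polynomial for these $i$.

These polynomials have only countably many roots altogether.
Choose $s\in k$ that is none of them and for which $\varphi_s$ is surjective.
By Lemma \ref{delta}, $N_{\varphi_s}$ is a partner of both $M$ and $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By hypothesis there are nonfree modules $X,Y$ with $\Tor^R_{\gg0}(X,Y)=0$.
Passing to syzygies, we may take both to be short.
Put $a=\curv Y$ and $b=\curv X$.
Proposition \ref{numerics} gives the factorization of $1+et+rt^2$, and also $\gamma(X)=a$ and $\gamma(Y)=b$.
In particular $r=ab>0$, so $\m^2\ne0$.

(1) For $c\in\{a,b\}$ let $\mathcal C_c$ be the category of modules that have a short partner of slope $c$.
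It contains the free modules, because one of $X,Y$ has slope $c$.

Let $M$ be a nonfree nontest module.
It has a short partner, and by Proposition \ref{numerics} every short partner of $M$ has slope $\curv M$.
The same proposition shows that $\curv M$ is a root of $t^2-et+r$, hence equal to $a$ or $b$.
It follows that $\mathcal C_c=\NT_c(R)$ and that $\NT(R)=\NT_a(R)\cup\NT_b(R)$.

A partner of $M$ is a partner of all direct summands and all syzygies of $M$.
Given an exact sequence $0\to M\to M''\to M'\to0$ with $M,M'\in\mathcal C_c$, Proposition \ref{common} provides a common short partner of $M$ and $M'$ of slope $c$.
It is also a partner of $M''$.
Thus $\mathcal C_c$ is resolving.

(2) If $a=b$, then $\NT(R)=\NT_a(R)$ is resolving by (1).
Conversely, the modules $X$ and $Y$ belong to $\NT(R)$.
If $X\oplus Y$ does too, then it has a short partner $N$, and Proposition \ref{numerics}(i) gives $b=\curv X=\gamma(N)=\curv Y=a$.

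(3) By Proposition \ref{numerics}(ii) the socle of $R$ has dimension $ab$.
So $R$ is Gorenstein if and only if $a=b=1$.
In that case $e=2$, and a Gorenstein local ring of codimension two is a complete intersection.
\end{proof}

To pass to rings of positive dimension we use the following result \cite[2.2(ii)]{CDT}.
Let $x\in\m\setminus\m^2$ be a non zero-divisor on $R$ and on a module $L$.
Then $L$ is a test module over $R$ if and only if $L/xL$ is a test module over $R/xR$.

\begin{lem}\label{lift}
Let $R$ be any local ring, and let $x\in\m\setminus\m^2$ be a non zero-divisor.
If $\NT(R/xR)$ is closed under direct sums, then so is $\NT(R)$.
\end{lem}

\begin{proof}
A module and its first syzygy have the same partners.
Take $M,M'\in\NT(R)$, and put $L=\Omega M$ and $L'=\Omega M'$.
These are nontest modules on which $x$ is a non zero-divisor.
By the result just quoted, $L/xL$ and $L'/xL'$ lie in $\NT(R/xR)$, and hence so does their direct sum.
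Using the quoted result again, we see that $L\oplus L'=\Omega(M\oplus M')$ lies in $\NT(R)$.
Therefore $M\oplus M'\in\NT(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $R_n=A\otimes_kB$, where $A=k[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$ and $B$ is the same algebra in the variables $y_i$.
The modules $k\otimes_kB$ and $A\otimes_kk$ are not free, and the K\"unneth formula gives
$$
\Tor^{R_n}_{>0}(k\otimes_kB,\ A\otimes_kk)=0.
$$
The ring $R_n$ has $\m^3=0$ and Hilbert series $(1+nt)^2$.
By Theorem \ref{A}, $\NT(R_n)$ is closed under direct sums and $R_n$ is not a complete intersection.

The ring $S_n$ is the completion of a normal affine semigroup ring of dimension four, so it is a Cohen--Macaulay normal domain.
The elements $s^{n+1},t^{n+1},u^{n+1},v^{n+1}$ form a regular sequence that is part of a minimal generating set of the maximal ideal, and the quotient by them is $R_n$.
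Hence $S_n$ is not a complete intersection, and $\NT(S_n)$ is closed under direct sums by Lemma \ref{lift}.

Finally, $S_n$ is the completed tensor product of the singular Veronese rings $V\subset k[[s,t]]$ and $V'\subset k[[u,v]]$ of degree $n+1$, and it is flat over each.
So the modules $k\otimes_VS_n$ and $k\otimes_{V'}S_n\cong V$ have infinite projective dimension over $S_n$.
They satisfy $\Tor^{S_n}_{i}(k\otimes_VS_n,V)\cong\Tor^V_{i}(k,V)=0$ for $i>0$.
\end{proof}

\begin{rmk}
The analogy with complete intersections of codimension two goes further: $\NT(R_n)$ is not the resolving closure of a single module.
Otherwise \cite[4.9]{CDT} would produce a nonfree module $X$ with $\Tor_{\gg0}^{R_n}(X,X)=0$.
Lyle, Monta\~no and Sather-Wagstaff \cite{LMS} proved that no such module exists when $\m^3=0$.
\end{rmk}

\section{Recognizing test modules}

In this section $k$ is an uncountable field and $R=R_2$.
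We index the variables by the letters $0$ and $1$, so that
$$
R=A\otimes_kB,\qquad A=k[x_0,x_1]/(x_0,x_1)^2,\qquad B=k[y_0,y_1]/(y_0,y_1)^2.
$$
A \emph{word} is a finite sequence $w=w_1\cdots w_j$ of these letters, and $|w|=j$ is its length.

\begin{dfn}\label{MPQ}
Let $m\ge1$, and let $P_0,P_1,Q_0,Q_1$ be $m\times m$ matrices over $k$.
Put $M_0=k^m$ and $M_1=k^m\otimes_kk^2$, and let $e_0,e_1$ be the standard basis of $k^2$.
We make $M(P,Q)=M_0\oplus M_1$ into an $R$-module of length $3m$ by
$$
x_az=P_az\otimes e_a,\qquad y_az=Q_az\otimes e_a\qquad(z\in M_0,\ a\in\{0,1\}),\qquad\m M_1=0.
$$
A \emph{relation} on a word $w$ of length $j$ is a sequence of row vectors $\lambda_1,\dots,\lambda_j\in k^m$ such that
\begin{equation}\label{rel}
\lambda_iQ_{w_i}=\lambda_{i+1}P_{w_{i+1}}\qquad\text{for }0\le i\le j.
\end{equation}
Here a term whose index lies outside $\{1,\dots,j\}$ is read as zero.
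\end{dfn}

For $0\ne c\in k$ put $N_c=R/(x_0-cy_0,\ x_1-cy_1)$.
This is a nonfree module of length $3$.

The Betti numbers of $k$ are $(j+1)2^j$.
So the equivalence of (i) and (ii) below says that the test modules in our family are those of maximal growth, just as over a complete intersection.

\begin{thm}\label{words}
For $M=M(P,Q)$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item
$M$ is a test module.
\item
$\liminf_j\beta_j(M)/(j2^j)>0$.
\item
Some word carries a nonzero relation.
\end{enumerate}
If these conditions fail, then $\beta_j(M)=m2^j$ for all $j$, and $\Tor^R_{>0}(M,N_c)=0$ for every $c\in k$ that is transcendental over the subfield generated by the entries of the four matrices.
\end{thm}

\begin{proof}
We first compute the Betti numbers of $M$.
Let $G$ be the tensor product of the minimal resolutions of $k$ over $B$ and over $A$.
The module $G_j$ has a basis of symbols $[v|u]$, where $v,u$ are words with $|v|+|u|=j$, and
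$$
\partial[v'a\,|\,bu']=y_a[v'\,|\,bu']+(-1)^{|v'a|}x_b[v'a\,|\,u'].
$$
The first term is omitted when the left word is empty, and the second when the right word is empty.
Apply Lemma \ref{delta} to $G$ and to the submodule $M_1\subseteq M$.
The map $\delta_j$ sends $\sum z_{[v|u]}\otimes[v|u]$, where $z_{[v|u]}\in M_0$, to the element whose coefficient at $e_a\otimes[v|u]$ is
$$
Q_az_{[va|u]}+(-1)^{|v|}P_az_{[v|au]}.
$$
Group the source coordinates by the word $vu$, and the target coordinates by the word $vau$.
After changing the signs of some coordinates, $\delta_j$ becomes the direct sum, over the $2^j$ words $w$ of length $j$, of the maps
$$
\Phi_w\colon(k^m)^{j+1}\to(k^m)^j,\qquad(z_0,\dots,z_j)\mapsto\big(Q_{w_i}z_i-P_{w_i}z_{i-1}\big)_{i=1}^j.
$$
The linear forms vanishing on the image of $\Phi_w$ are exactly the relations on $w$.
Let $\kappa(w)$ be the dimension of the space of these relations, and put $\kappa_j=\sum_{|w|=j}\kappa(w)$.
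Then $\dim\coker\delta_j=\kappa_j$ and $\dim\ker\delta_j=m2^j+\kappa_j$, so
\begin{equation}\label{betti}
\beta_j(M)=m2^j+\kappa_j+\kappa_{j+1}.
\end{equation}

(iii)$\Rightarrow$(ii):
Suppose that a word $z$ of length $l$ carries a nonzero relation.
Cut a word $w$ of length $j$ into $\lfloor j/l\rfloor$ consecutive blocks of length $l$ and a remainder.
Each block equal to $z$ gives a relation on $w$, by extension by zero.
These relations have disjoint supports, so they are linearly independent.
A given block equals $z$ for exactly $2^{j-l}$ words $w$.
Hence $\kappa_j\ge\lfloor j/l\rfloor2^{j-l}$, and (ii) follows from \eqref{betti}.

(ii)$\Rightarrow$(i):
The module $M$ is short, hence not free.
Here $e=r=4$.
If $M$ were a nontest module, Proposition \ref{numerics} would give $\beta_{j+1}(M)=2\beta_j(M)$ for $j\gg0$, contrary to (ii).

It remains to assume that (iii) fails and to prove the last sentence of the theorem.
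This also gives (i)$\Rightarrow$(iii), because $k$ is uncountable and so an element $c$ as stated exists.
The equality $\beta_j(M)=m2^j$ is immediate from \eqref{betti}.

Consider the normalized bar resolution of $A$ over $A\otimes_kA$.
Its inner face maps vanish, since the maximal ideal of $A$ has square zero.
Identifying $A\otimes_kA$ with $R$ by $x_a\otimes1\mapsto x_a$ and $1\otimes x_a\mapsto cy_a$, we obtain a minimal free resolution $L$ of $N_c$.
The module $L_j$ has a basis of symbols $[w]$ with $|w|=j$, and
$$
\partial[w]=x_{w_1}[w_2\cdots w_j]+(-1)^jc\,y_{w_j}[w_1\cdots w_{j-1}].
$$
Apply Lemma \ref{delta} to $L$ and $M_1\subseteq M$, and fix $j\ge1$.
Label the coordinate $e_a\otimes[u]$ of the target of $\delta_j$ by the word $au$.
Let $\tau$ be the permutation $w\mapsto w_2\cdots w_jw_1$ of the words of length $j$.
Then $\delta_j$ is the square matrix $\mathbf P+(-1)^jc\,\mathbf Q$, where
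$$
(\mathbf Pz)_w=P_{w_1}z_w\qquad\text{and}\qquad(\mathbf Qz)_w=Q_{w_1}z_{\tau w}.
$$

We claim that $\det(\mathbf P-t\mathbf Q)\ne0$ in $k[t]$.
Suppose not.
Then there is a polynomial row vector $\lambda(t)=\lambda^1+t\lambda^2+\dots+t^{h-1}\lambda^h$ with $\lambda^1\ne0$ and $\lambda(t)(\mathbf P-t\mathbf Q)=0$.
Putting $\lambda^0=\lambda^{h+1}=0$, we get $\lambda^s\mathbf Q=\lambda^{s+1}\mathbf P$ for $0\le s\le h$.
In coordinates this says
$$
\lambda^s_w\,Q_{w_1}=\lambda^{s+1}_{\tau w}\,P_{(\tau w)_1}\qquad\text{for all words $w$ of length $j$}.
$$
Choose $w$ with $\lambda^1_w\ne0$.
Let $a_s$ be the first letter of $\tau^{s-1}w$, and put $\mu_s=\lambda^s_{\tau^{s-1}w}$.
Then $\mu_1,\dots,\mu_h$ is a nonzero relation on the word $a_1\cdots a_h$.
This contradicts the failure of (iii) and proves the claim.

The coefficients of $\det(\mathbf P-t\mathbf Q)$ lie in the subfield generated by the entries of the four matrices, and $c$ is transcendental over that subfield.
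So $\delta_j$ is bijective for all $j\ge1$, and Lemma \ref{delta} gives $\Tor^R_{>0}(M,N_c)=0$.
\end{proof}

We now express a problem about products of matrices in terms of relations.
Let $G_0,G_1$ be $d\times d$ matrices over $k$.
Let $I$ be the identity matrix, and let $J$ be the matrix whose only nonzero entry is a $1$ in the upper left corner.
Put
\begin{equation}\label{PQ}
\begin{gathered}
(P_0',Q_0')=(I-J,\,J),\qquad(P_1',Q_1')=(I,\,I),\\
P_a=\begin{pmatrix}P_a'&0\\0&I\end{pmatrix},\qquad
Q_a=\begin{pmatrix}0&Q_a'\\G_a&0\end{pmatrix}\qquad(a=0,1).
\end{gathered}
\end{equation}

\begin{lem}\label{corner}
For the matrices \eqref{PQ}, some word carries a nonzero relation if and only if some product $G_{a_1}\cdots G_{a_l}$ with $l\ge1$ has upper left entry zero.
\end{lem}

\begin{proof}
Write $\lambda_i=(p_i,q_i)$ with $p_i,q_i\in k^d$.
The equations \eqref{rel} become
\begin{equation}\label{two}
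q_iG_{w_i}=p_{i+1}P'_{w_{i+1}}\qquad\text{and}\qquad p_iQ'_{w_i}=q_{i+1}.
\end{equation}
With the convention of Definition \ref{MPQ}, they hold for all integers $i$.
Let $\varepsilon=(1,0,\dots,0)\in k^d$.

Suppose that $G_{a_1}\cdots G_{a_l}$ has upper left entry zero.
Put $g_0=\varepsilon$ and $g_s=g_{s-1}G_{a_s}$, so that $g_lJ=0$.
On the word $w=0\,a_1\,1\,a_2\,1\cdots1\,a_l\,0$ of length $2l+1$, define
$$
\lambda_{2s+1}=(g_s,0)\quad(0\le s\le l),\qquad\lambda_{2s}=(0,g_{s-1})\quad(1\le s\le l).
$$
The equations \eqref{two} hold at the left end because $\varepsilon(I-J)=0$ and $\varepsilon J=\varepsilon$.
They hold at the right end because $g_l(I-J)=g_l$ and $g_lJ=0$.
In between they hold by the definition of the $g_s$.
So we have a nonzero relation.

Conversely, suppose that no product has upper left entry zero, and that a word $w$ of length $j$ carries a nonzero relation.
By the second equation in \eqref{two}, some $p_i$ is nonzero.
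Take the least such $i$.
Then $q_{i-1}=0$, and hence $p_iP'_{w_i}=0$.
It follows that $w_i=0$ and that $p_i$ is a nonzero multiple of $\varepsilon$.
After scaling the relation we have $p_i=\varepsilon$, and so $q_{i+1}=\varepsilon$.

Now suppose that $q_h=\varepsilon H$ for some index $h$, where $H$ is a possibly empty product of the matrices $G_0,G_1$.
Then $q_h\ne0$, so $h\le j$.
The vector $g=\varepsilon HG_{w_h}$ has nonzero first coordinate, and $g=p_{h+1}P'_{w_{h+1}}$.
Thus $h+1\le j$.
Every vector of the form $p(I-J)$ has first coordinate zero, so $w_{h+1}=1$.
Hence $q_{h+2}=p_{h+1}=\varepsilon HG_{w_h}$.
By induction $q_{i+1},q_{i+3},q_{i+5},\dots$ are all nonzero, which is impossible for a finite word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use the following theorem of Cassaigne, Halava, Harju and Nicolas \cite{CHHN}.
There is no algorithm which, given two $9\times9$ integer matrices $G_0,G_1$, decides whether some nonempty product of them has upper left entry zero.

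Fix a transcendental number $c\in\CC$ and put $N=N_c$.
From $G_0$ and $G_1$ form the integer matrices \eqref{PQ}, of size $m=18$, and the module $M=M(P,Q)$, of length $54$.
We apply Lemma \ref{corner} and Theorem \ref{words}.
If some product has upper left entry zero, then $M$ is a test module, and in particular $\Tor^R_i(M,N)\ne0$ for infinitely many $i$.
If no product does, then $\Tor^R_{>0}(M,N)=0$, and $M$ is a nontest module.
An algorithm for (1) or (2) would therefore solve the matrix problem.
\end{proof}

\begin{rmk}
The test property is undecidable over the normal domain $S_2$ as well, because an $R_2$-module is a test module over $R_2$ if and only if it is one over $S_2$.
To see this, let $(S,\mathfrak n)$ be a local ring, $x\in\mathfrak n\setminus\mathfrak n^2$ a non zero-divisor, and $M$ an $S/xS$-module.
If $N$ is a partner of $M$ over $S$, then $\Omega N/x\Omega N$ is a partner over $S/xS$.
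Conversely, let $N$ be a partner over $S/xS$.
It has infinite projective dimension over $S$, since $x\notin\mathfrak n^2$.
The change of rings sequence
$$
\Tor^{S/xS}_{i-1}(M,N)\to\Tor^S_i(M,N)\to\Tor_i^{S/xS}(M,N)
$$
then shows that $N$ is a partner over $S$.
\end{rmk}

By Theorem \ref{A}(3) and its proof, there is no Gorenstein counterexample to Conjecture \ref{conj} with $\m^3=0$ and uncountable residue field.
We close with the questions that our arguments leave open.

\begin{ques}
(1) Does Conjecture \ref{conj} hold for Gorenstein rings, or for rings with finite residue field?\\
(2) Are conditions (i) and (ii) of Theorem \ref{words} equivalent for every $R_2$-module?
The implication (ii)$\Rightarrow$(i) always holds, by Proposition \ref{numerics}.
\end{ques}

\begin{thebibliography}{99}
\bibitem{An}
D. J. Anick, Diophantine equations, Hilbert series, and undecidable spaces, {\em Ann. of Math. (2)} {\bf 122} (1985), 87--112.
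\bibitem{AB}
L. L. Avramov and R.-O. Buchweitz, Support varieties and cohomology over complete intersections, {\em Invent. Math.} {\bf 142} (2000), 285--318.
\bibitem{AG}
L. L. Avramov and D. R. Grayson, Resolutions and cohomology over complete intersections, in {\em Computations in algebraic geometry with Macaulay 2}, Springer, 2002, 131--178.
\bibitem{CHHN}
J. Cassaigne, V. Halava, T. Harju and F. Nicolas, Tighter undecidability bounds for matrix mortality, zero-in-the-corner problems, and more, arXiv:1404.0644.
\bibitem{CDT}
O. Celikbas, H. Dao and R. Takahashi, Modules that detect finite homological dimensions, {\em Kyoto J. Math.} {\bf 54} (2014), 295--310; arXiv:1207.5869.
\bibitem{CS}
O. Celikbas and S. Sather-Wagstaff, Testing for the Gorenstein property, {\em Collect. Math.} {\bf 67} (2016), 555--568.
\bibitem{HSV}
C. Huneke, L. M. \c Sega and A. N. Vraciu, Vanishing of Ext and Tor over some Cohen--Macaulay local rings, {\em Illinois J. Math.} {\bf 48} (2004), 295--317.
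\bibitem{Le}
J. Lescot, Asymptotic properties of Betti numbers of modules over certain rings, {\em J. Pure Appl. Algebra} {\bf 38} (1985), 287--298.
\bibitem{LMS}
J. Lyle, J. Monta\~no and K. Sather-Wagstaff, Exterior powers and Tor-persistence, {\em J. Pure Appl. Algebra} {\bf 226} (2022).
\bibitem{Ma}
J. Majadas, On test modules for flat dimension, arXiv:1211.0734.
\bibitem{Ro}
J.-E. Roos, Good and bad Koszul algebras and their Hochschild homology connection, {\em J. Pure Appl. Algebra} {\bf 201} (2005), 295--327.
\bibitem{Ta}
E. Tavanfar, Test modules, weakly regular homomorphisms and complete intersection dimension, arXiv:1911.11290.
\end{thebibliography}
\end{document}
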